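\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\title[$\Gamma$-convergence in linear elasticity by slicing]{$\Gamma$-convergence for free-discontinuity problems in linear elasticity: A proof by slicing}
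\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friedrich, Perugini, and Solombrino on compactness and integral representation of $\Gamma$-limits of free-discontinuity energies on $GSBD^p$. It rests on a pointwise estimate, obtained by slicing, at points where the jump set has small density at all scales. We also reprove their identification of the limiting densities. Here a count of line segments replaces the planar piecewise Korn inequality. As a result, bulk and surface energies are shown not to interact in every dimension and for every $p>1$, provided the surface densities do not depend on the traces.
\end{abstract}
\maketitle

\section{Introduction}

We study the $\Gamma$-limits of energies
\begin{equation}\label{eq:En}
\E_n(u,A)=\int_A f_n(x,e(u))\dd x+\int_{J_u\cap A}g_n(x,u^+,u^-,\nu_u)\dd\Hd .
\end{equation}
Here $u$ is the displacement of a linearly elastic body, $e(u)$ is its strain, and $J_u$ is its crack, with normal $\nu_u$ and traces $u^\pm$. The densities are comparable to those of Griffith's energy. The natural domain is therefore Dal Maso's space $GSBD^p$ \cite{DM}, with the convergence in measure. There are two basic questions. Is a $\Gamma$-limit of such energies again an integral? If so, can its two densities be computed from $(f_n)_n$ and $(g_n)_n$ separately?

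\textbf{State-of-the-art:} For energies that control the full gradient, both questions were answered in \cite{BDV,GP,CDSZ}. These works use truncations and the coarea formula, neither of which is compatible with a bound on $e(u)$ alone.

For \eqref{eq:En}, the first question was settled by {\sc Friedrich, Perugini, and Solombrino} \cite[Theorem 2.1]{FPS}. Their proof has three layers: the Korn inequality for functions with small jump set \cite{CCS}, a fundamental estimate derived from it by a seven-step construction, and the representation theorem of \cite{CFS}, which also relies on \cite{CCS}. The second question is addressed in \cite[Theorem 2.4]{FPS}. For the surface density, that result needs either $d=2$ and $p\ge2$, in order to apply the piecewise Korn--Poincar\'e inequality of \cite{Fr,FS}, or a continuous density independent of $n$, in order to apply the semicontinuity theorem of \cite{FPS2}. We know of no other proof of either result.

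\textbf{The present paper:} We prove both theorems without any of these tools. The only facts about $GSBD^p$ that we quote are the basic ones listed in Subsection \ref{sec:GSBD}. From \cite{CCS} we take only the existence of the approximate gradient, which is needed to state the theorem. The compactness and representation theorem (Theorem \ref{th:gamma}) is proved in full in Sections \ref{sec:prel} and \ref{sec:comp}. The identification (Theorem \ref{th:ident}) comes out stronger than in \cite{FPS}: it holds for all $d\ge2$ and $p>1$, and at every point. The boundary value problems of \cite[Subsection 2.3]{FPS} are not revisited.

\textbf{Proof techniques:} Suppose that $J_u$ has small density in all balls centered at $x$. In each of them $u$ is close in measure to a rigid motion. Summing over dyadic radii bounds $u(x)$ by a Riesz potential of $|e(u)|$, as for a Sobolev function. By Vitali's lemma, the remaining points lie in a set of perimeter at most $C\Hd(J_u)$. Thus convergence in measure becomes $L^p$-convergence once this set is removed (Proposition \ref{prop:key}). This one statement gives both the fundamental estimate and the blow-up step of the integral representation.

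To identify the surface density, one has to separate the two sides of a crack while adding almost no area. We link a cube in which $u$ is almost rigid to a cube of twice the size, by segments that avoid $J_u$. This fails only where most such segments are short, and Crofton's formula bounds the number of failures over all scales at once. Hence $u$ is uniformly close to a summable family of rigid motions. A greedy two-coloring of this family gives the separation (Proposition \ref{prop:sep}). To our knowledge this proposition is new for $d\ge3$.

Several ideas are borrowed. Lemma \ref{lem:CCF} and its proof are a weak form of the inequality of {\sc Chambolle, Conti, and Francfort} \cite{CCF}. That inequality was iterated over dyadic scales in \cite[Section 4]{CFI}, to prove approximate continuity outside $J_u$ in $SBD^p$, and again in \cite{CC2}. Removing a set of controlled perimeter before cutting off is the strategy of \cite{FPS}. The representation follows the global method \cite{BFLM,CFS}, and Lemma \ref{lem:lip} adapts the Lipschitz truncation of \cite{AF,FMP}. Counting short segments scale by scale is an idea of {\sc Cheeger, Kleiner, and Naor} \cite{CKN}, and randomly shifted grids are used in \cite{Ar}. Our chains of cubes resemble the escape paths constructed for planar almost-minimizers in \cite{LLL}.

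The results are stated in Section \ref{sec:main}. Section \ref{sec:prel} contains the pointwise estimate and Section \ref{sec:comp} the proof of Theorem \ref{th:gamma}. Section \ref{sec:approx} provides two approximation results, from which Theorem \ref{th:ident} is deduced in Section \ref{sec:ident}.

\section{Setting of the problem and main results}\label{sec:main}

Let $\Omega\subset\R^d$ be open, let $\A(\Omega)$ be the family of its bounded open subsets, and let $1<p<\infty$. We write $|E|$ for Lebesgue measure and $\partial^*E$ for the essential boundary. The open cube $Q^\nu_\rho(x)$ has center $x$, side $\rho$, and two faces normal to $\nu\in\Sd$. We omit $\nu$ if the cube is parallel to the axes, and $x$ if $x=0$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. We set
\[
\I(u,B)=\int_B|e(u)|^p\dd x+\Hd(J_u\cap B).
\]

\subsection{$\Gamma$-convergence in $GSBD^p$}

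Fix $0<\alpha\le\beta$. Let $f_n$ be Carath\'eodory functions and $g_n$ Borel functions such that, for a.e.\ and $\Hd$-a.e.\ $x\in\Omega$ respectively,
\begin{equation}\label{eq:growth}
\alpha|\sym\xi|^p\le f_n(x,\xi)\le\beta(1+|\sym\xi|^p),\qquad \alpha\le g_n(x,a,b,\nu)\le\beta .
\end{equation}
As usual $g_n(x,a,b,\nu)=g_n(x,b,a,-\nu)$, so that \eqref{eq:En} is well defined for $u\in GSBD^p(\Omega)$. For a functional $\E$ and a cube $Q\subset\subset\Omega$ let
\[
\m_\E(u,Q)=\inf\{\E(v,Q)\colon v\in GSBD^p(\Omega),\ v=u\text{ near }\partial Q\}.
\]
Only values near $\overline Q$ matter here, so we allow data that lie in $GSBD^p$ only locally. The relevant ones are
\[
\ell_{x,u_0,\xi}(y)=u_0+\xi(y-x),\qquad
u_{x,a,b,\nu}(y)=\begin{cases}a&\text{if }(y-x)\cdot\nu\ge0,\\ b&\text{otherwise.}\end{cases}
\]

\begin{theorem}[$\Gamma$-convergence]\label{th:gamma}
Assume \eqref{eq:growth}. There are a subsequence and a functional $\E\colon GSBD^p(\Omega)\times\A(\Omega)\to[0,\infty)$ such that, for every $A\in\A(\Omega)$, the functionals $\E_n(\cdot,A)$ $\Gamma$-converge to $\E(\cdot,A)$ with respect to convergence in measure on $A$. For all $u$ and $A$,
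\[
\E(u,A)=\int_Af_\infty(x,u,\nabla u)\dd x+\int_{J_u\cap A}g_\infty(x,u^+,u^-,\nu_u)\dd\Hd,
\]
where
\begin{align*}
f_\infty(x,u_0,\xi)&=\limsup_{\rho\to0}\rho^{-d}\,\m_\E(\ell_{x,u_0,\xi},Q_\rho(x)),\\
g_\infty(x,a,b,\nu)&=\limsup_{\rho\to0}\rho^{1-d}\,\m_\E(u_{x,a,b,\nu},Q^\nu_\rho(x)).
\end{align*}
\end{theorem}

\subsection{Identification of the $\Gamma$-limit}

We abbreviate $\m_n=\m_{\E_n}$. Restricting the competitors to $W^{1,p}$ defines $\m_n^{1,p}$. Restricting them to $PR=\{v\in GSBD^p\colon e(v)=0\}$ defines $\m_n^{PR}$. Put
\begin{align*}
f^-(x,\xi)&=\limsup_{\rho\to0}\liminf_{n\to\infty}\rho^{-d}\,\m_n^{1,p}(\ell_{0,0,\xi},Q_\rho(x)),\\
g^-(x,\nu)&=\limsup_{\rho\to0}\liminf_{n\to\infty}\rho^{1-d}\,\m_n^{PR}(u_{x,e_1,0,\nu},Q_\rho^\nu(x)),
\end{align*}
and define $f^+$, $g^+$ in the same way with $\limsup_n$. Then $f^\pm$ depend only on $(f_n)_n$, and $g^\pm$ only on $(g_n)_n$.

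\begin{theorem}[Identification of the $\Gamma$-limit]\label{th:ident}
Assume \eqref{eq:growth}, let $g_n=g_n(x,\nu)$ be independent of the traces, and let $\E_n$ $\Gamma$-converge to $\E$ as in Theorem \ref{th:gamma}. Then the following holds for all $x\in\Omega$.
\begin{itemize}
\item[(i)] $f_\infty(x,u_0,\xi)=f^\pm(x,\xi)=f^\pm(x,\sym\xi)$ for all $u_0$ and $\xi$.
\item[(ii)] If $d\ge2$, then $g_\infty(x,a,b,\nu)=g^\pm(x,\nu)$ for all $a\ne b$ and all $\nu$.
\item[(iii)] If moreover $g_n=h$ for all $n$, with $h$ continuous, then $g^\pm=\bar h$, where
\[
\bar h(x,\nu)=\inf\Big\{\int_{J_v}h(x,\nu_v(y))\dd\Hd(y)\colon v\in PR(Q_1^\nu),\ v=u_{0,e_1,0,\nu}\text{ near }\partial Q_1^\nu\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.4]{FPS} the hypothesis is that $f^-=f^+$ and $g^-=g^+$ for the given sequence. Every subsequence then has the same $f^\pm$ and $g^\pm$. By Theorems \ref{th:gamma} and \ref{th:ident} and the Urysohn property, the whole sequence $\Gamma$-converges to the functional with these densities. This recovers that theorem without the restrictions $d=2$ and $p\ge2$.
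\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Generalized special functions of bounded deformation}\label{sec:GSBD}

Let $u\in GSBD^p(\Omega)$. We collect the standard facts that will be used.

\textbf{Slicing:} Let $\xi\in\Sd$. On almost every line parallel to $\xi$, the function $u\cdot\xi$ is locally $SBV$, has derivative $e(u)\xi\cdot\xi$, and jumps only at points of $J_u$ \cite[Theorems 8.1, 9.1]{DM}. The set $J_u$ is countably rectifiable with normal $\nu_u$, and for Borel sets $B$ the area formula gives
\begin{equation}\label{eq:area}
\int_{\xi^\perp}\#\big(J_u\cap B\cap(y+\R\xi)\big)\dd\Hd(y)\le\Hd(J_u\cap B).
\end{equation}
Call a pair $(x,y)$ \emph{free} if $[x,y]\subset\Omega\setminus J_u$. Almost every free pair satisfies
\begin{equation}\label{eq:pair}
|(u(x)-u(y))\cdot(x-y)|\le|x-y|\int_{[x,y]}|e(u)|\dd\mathcal H^1 .
\end{equation}
Let $D\subset\Omega$ be open and convex with diameter at most $r$. Fixing $y-x$ and integrating first in $x$, we get
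\begin{equation}\label{eq:aver}
\begin{aligned}
|\{(x,y)\in D\times D\text{ not free}\}|&\le Cr^{d+1}\Hd(J_u\cap D),\\
\int_D\int_D\int_{[x,y]}|e(u)|\dd\mathcal H^1\dd x\dd y&\le Cr^{d+1}\int_D|e(u)|\dd x .
\end{aligned}
\end{equation}

\textbf{Calculus:} $GSBD^p$ is a vector space, and $e(u)=e(v)$ a.e.\ on $\{u=v\}$. If $\omega$ has finite perimeter, then $u\chi_\omega\in GSBD^p$ and its jump set lies in $J_u\cup\partial^*\omega$ up to an $\Hd$-null set. If $\varphi\in C_c^\infty$ and $u$ is $p$-integrable on the support of $\nabla\varphi$, then $\varphi u\in GSBD^p$, no new jump appears, and $e(\varphi u)=\varphi e(u)+\nabla\varphi\odot u$. These rules can be read off from the slices.

\textbf{Lower semicontinuity:} If $u_n\to u$ in measure on $A\in\A(\Omega)$, then $\I(u,A)\le\liminf_n\I(u_n,A)$, see \cite[Theorem 11.3]{DM} or \cite[Theorem 1.1]{CC}.

\textbf{Blow-up:} At a.e.\ $x$, the function $u$ has an approximate gradient with $\sym\nabla u(x)=e(u)(x)$ \cite[Corollary 5.2]{CCS}, and $\Hd(J_u\cap B_r(x))=o(r^d)$. At $\Hd$-a.e.\ $x$ we have $\int_{B_r(x)}|e(u)|^p=o(r^{d-1})$. The rescalings of $\Hd\mres J_u$ around $x$ converge weakly$^*$ to $0$ for $\Hd$-a.e.\ $x\notin J_u$, and to $\Hd\mres\nu_u(x)^\perp$ for $\Hd$-a.e.\ $x\in J_u$. See \cite[Theorems 2.56, 2.83]{AFP}.

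\textbf{Coverings:} Let $\sigma$ be a finite measure, $X\subset\R^d$, and $t,R>0$. By Vitali's lemma there are points $x_i\in X$ and radii $r_i\le R$ such that
\begin{equation}\label{eq:vitali}
\begin{gathered}
\{x\in X\colon\sigma(B_r(x))>tr^{d-1}\text{ for some }r\le R\}\subset\bigcup\nolimits_iB_{5r_i}(x_i),\\
\sum\nolimits_ir_i^{d-1}\le\sigma(\R^d)/t .
\end{gathered}
\end{equation}
A union of balls with radii $r_i$ has perimeter at most $C\sum_ir_i^{d-1}$. The same bound holds for its intersection with a half-space.

\textbf{Affine maps:} Let $a$ be affine, and suppose that $|a|\le t$ on a subset of $B_r(x)$ of measure at least $\kappa r^d$. Then
\begin{equation}\label{eq:affine}
\|a\|_{L^\infty(B_r(x))}+r|\nabla a|\le C(\kappa)\,t .
\end{equation}
Indeed, for each nonconstant component $a^i$, the set $\{|a^i|\le t\}$ is a slab of width $2t/|\nabla a^i|$.

\subsection{A pointwise estimate}

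\begin{lemma}[Rigidity in measure]\label{lem:CCF}
Let $D\subset\R^d$ be bounded, open, and convex, and let $\kappa>0$. There are $\eta,C>0$ with the following property. If $D_r=x+rD$, $u\in GSBD^p(D_r)$, and $\Hd(J_u\cap D_r)\le\eta r^{d-1}$, then some rigid motion $a$ satisfies
\[
|u-a|\le Cr^{1-d}\int_{D_r}|e(u)|
\]
on $D_r$ outside a set of measure at most $\kappa|D_r|$.
\end{lemma}

\begin{proof}
By scaling, let $D_r=D$. Put $t=\int_D|e(u)|$. Call $(x,y)\in D\times D$ \emph{bad} if $|(u(x)-u(y))\cdot(x-y)|>\lambda t$. By \eqref{eq:pair}, \eqref{eq:aver}, and Chebyshev's inequality, the bad pairs have measure at most $C(\eta+1/\lambda)$.

Fix balls $U_0,\dots,U_d\subset D$ such that all simplices with vertices $x_i\in U_i$ are uniformly nondegenerate. Choose the $x_i\in U_i$ independently and uniformly at random. If $\eta$ and $1/\lambda$ are small, then with positive probability no pair $(x_i,x_j)$ is bad and the set $N=\{y\colon(x_i,y)\text{ is bad for some }i\}$ has measure at most $\kappa|D|$. Fix such points.

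Let $b$ be affine with $b(x_i)=u(x_i)$. The quadratic form $e(b)$ is at most $\lambda t$ in modulus on every edge of the simplex, so $|e(b)|\le C\lambda t$ by polarization. Hence the rigid motion $a(y)=b(y)-e(b)(y-x_0)$ satisfies $|a(x_i)-u(x_i)|\le C\lambda t$. For $y\in D\setminus N$ we use $(a(y)-a(x_i))\cdot(y-x_i)=0$ to get
\[
|(u(y)-a(y))\cdot(y-x_i)|\le C\lambda t\qquad(i=0,\dots,d).
\]
Taking differences bounds $(u(y)-a(y))\cdot(x_i-x_0)$ for all $i$. Thus $|u(y)-a(y)|\le C\lambda t$.
\end{proof}

From now on, $\eta$ denotes the constant for $D=B_1$ and $\kappa=2^{-d-2}$. A ball $B_r(x)\subset\Omega$ is \emph{good} if $\Hd(J_u\cap B_r(x))\le\eta r^{d-1}$. We denote its rigid motion by $a_{x,r}$ and set
\[
\tau(x,r)=r^{1-d}\int_{B_r(x)}|e(u)|,\qquad P_R(x)=\sum_{k\ge0}\tau(x,2^{-k}R).
\]

\begin{lemma}[Pointwise estimate]\label{lem:point}
If $B_s(y)\subset B_r(x)$ are good and $s\ge r/2$, then
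\begin{equation}\label{eq:compare}
\|a_{x,r}-a_{y,s}\|_{L^\infty(B_r(x))}\le C\tau(x,r).
\end{equation}
For a.e.\ $x$ such that $B_r(x)$ is good for all $r\le R$,
\begin{equation}\label{eq:point}
|u(x)-a_{x,R}(x)|\le CP_R(x).
\end{equation}
\end{lemma}

\begin{proof}
The exceptional sets of the two balls fill at most half of $B_s(y)$, so \eqref{eq:compare} follows from \eqref{eq:affine}. Now let $u$ be approximately continuous at $x$. Again by \eqref{eq:affine}, $|a_{x,r}(x)-u(x)|\le C\tau(x,r)+o(1)$ as $r\to0$. If $P_R(x)<\infty$, this tends to zero along $r=2^{-k}R$. Summing \eqref{eq:compare} over these radii gives \eqref{eq:point}.
\end{proof}

A similar summation describes $u$ at $\Hd$-a.e.\ point. Put $\gamma=1-1/p\in(0,1)$.

\begin{lemma}[Fine properties]\label{lem:fine}
The function $u$ has an approximate limit at $\Hd$-a.e.\ $x\notin J_u$. For $\Hd$-a.e.\ $x\in J_u$, with $\nu=\nu_u(x)$ and $\bar u=u_{x,u^+(x),u^-(x),\nu}$,
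\[
r^{-\gamma}(u-\bar u)(x+r\,\cdot)\to0\quad\text{in measure on }Q_1^\nu\text{ as }r\to0 .
\]
\end{lemma}

\begin{proof}
Let $D$ be bounded, open, and convex with $D'=D\cap\frac12D\ne\emptyset$, and suppose that $\I(u,x+rD)=o(r^{d-1})$. We claim that $r^{-\gamma}(u(x+r\,\cdot)-b)\to0$ in measure on $D$ for some $b\in\R^d$.

Fix $\kappa<|D'|/(4|D|)$. For small $r$, Lemma \ref{lem:CCF} and H\"older's inequality give rigid motions $a_r$ with $|u-a_r|=o(r^\gamma)$ on all but a fraction $\kappa$ of $x+rD$. For $r/2\le s\le r$, both $x+rD$ and $x+sD$ contain $x+rD'$. So \eqref{eq:affine} yields
\[
|a_r(x)-a_s(x)|+r|\nabla a_r-\nabla a_s|=o(r^\gamma).
\]
Since $\gamma>0$, summing over the dyadic scales below $r$ gives $a_r(x)=b+o(r^\gamma)$ for some $b$. Since $\gamma<1$, summing over the scales between $r$ and a fixed radius gives $|\nabla a_r|=o(r^{\gamma-1})$. Thus $|u-b|=o(r^\gamma)$ on all but a fraction $\kappa$ of $x+rD$. This property determines $b$, and $\kappa$ is arbitrary, so the claim follows.

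For $x\notin J_u$ we take $D=B_1$. For $x\in J_u$ we take $D=\{y\in Q_1^\nu\colon\pm y\cdot\nu>t\}$ with arbitrary $t\in(0,\frac14)$, in which case $b=u^\pm(x)$. The hypothesis on $\I$ holds $\Hd$-a.e.\ by the blow-up properties above.
\end{proof}

\section{Compactness of $\Gamma$-convergence in $GSBD^p$}\label{sec:comp}

\subsection{Fundamental estimate}

The following proposition takes the place of truncation.

\begin{proposition}[From convergence in measure to $L^p$]\label{prop:key}
Let $S\subset\R^d$ be bounded and open, and let $T\subset S$ be compact. Let $z_n\in GSBD^p(S)$ tend to zero in measure, with $M=\sup_n\|e(z_n)\|_{L^p(S)}<\infty$. Then there are sets $\omega_n\subset\subset S$ of finite perimeter such that
\[
\Hd(\partial^*\omega_n)\le C(d)\,\Hd(J_{z_n}\cap S),\qquad\|z_n\|_{L^p(T\setminus\omega_n)}\to0 .
\]
\end{proposition}

\begin{proof}
Fix $R_0<\frac15\dist(T,\partial S)$. Let $\omega_n$ be the union of balls given by \eqref{eq:vitali} for $\sigma=\Hd\mres J_{z_n}$, $X=T$, $t=\eta$, and $R=R_0$. The perimeter bound holds, and all balls of radius at most $R_0$ centered in $T\setminus\omega_n$ are good for $z_n$.

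Fix $R\le R_0$ and $t>0$. For large $n$ we have $|\{|z_n|>t\}|\le|B_R|/4$. So for $x\in T\setminus\omega_n$ the bound $|a_{x,R}|\le t+C\tau(x,R)$ holds on half of $B_R(x)$. By \eqref{eq:affine} and \eqref{eq:point},
\[
|z_n|\le C(t+P_R)\quad\text{a.e.\ on }T\setminus\omega_n .
\]
Now $\tau(\cdot,r)$ is the convolution of $|e(z_n)|$ with a kernel of mass $Cr$. Hence $\|P_R\|_{L^p(T)}\le CRM$, and
\[
\limsup_n\|z_n\|_{L^p(T\setminus\omega_n)}\le C(t|T|^{1/p}+RM).
\]
Let $t,R\to0$.
\end{proof}

We join two functions $u,v\in GSBD^p(\Omega)$ as follows. Let $\varphi\in C_c^\infty(\Omega;[0,1])$, and let $S\subset\Omega$ be an open set containing $T=\overline{\{0<\varphi<1\}}$. Let $\omega\subset\subset S$ have finite perimeter, and assume $u-v\in L^p(T\setminus\omega)$. Then
\begin{equation}\label{eq:join}
w=v+\varphi\,(1-\chi_\omega)(u-v)
\end{equation}
belongs to $GSBD^p(\Omega)$. Near every point outside $S$ it coincides with $u$ or with $v$, according as $\varphi=1$ or $\varphi=0$ there. Moreover,
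\begin{equation}\label{eq:joinest}
\I(w,S)\le C\Big(\I(u,S)+\I(v,S)+\Hd(\partial^*\omega)+\|\nabla\varphi\|_\infty^p\|u-v\|^p_{L^p(T\setminus\omega)}\Big).
\end{equation}

\begin{proposition}[Fundamental estimate]\label{prop:fund}
Let $A\in\A(\Omega)$, let $K\subset A$ be compact, and let $\eps>0$. Let $u_n,v_n\in GSBD^p(\Omega)$ satisfy $u_n-v_n\to0$ in measure on $A\setminus K$, with $\I(u_n,A\setminus K)$ and $\I(v_n,A\setminus K)$ bounded. Then there are $w_n\in GSBD^p(\Omega)$ such that $w_n(x)\in[u_n(x),v_n(x)]$ a.e., $w_n=v_n$ outside a compact subset of $A$, and, for large $n$,
\[
\E_n(w_n,U)\le\E_n(u_n,U\cap A)+\E_n(v_n,U\setminus K)+\eps\qquad\text{for all }U\in\A(\Omega).
\]
\end{proposition}

\begin{proof}
Take $\psi\in C_c^\infty(A;[0,1])$ with $\psi=1$ on $K$, and an integer $k$. The layers $S_i=\{i-1<k\psi<i\}$, $i=1,\dots,k$, are disjoint open subsets of $A\setminus K$. Let $\varphi_i$ be a smooth function of $\psi$ with values in $[0,1]$, equal to $0$ where $k\psi\le i-\frac23$ and to $1$ where $k\psi\ge i-\frac13$. Apply Proposition \ref{prop:key} to $u_n-v_n$ in $S_i$, and define $w_n^i$ by \eqref{eq:join}. By \eqref{eq:growth} and \eqref{eq:joinest},
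\[
\sum_{i=1}^k\E_n(w_n^i,S_i)\le C\big(\I(u_n,A\setminus K)+\I(v_n,A\setminus K)+|A|\big)+o(1)
\]
as $n\to\infty$, with $C$ independent of $k$. So if $k$ is large, then for all large $n$ some $i$ satisfies $\E_n(w_n^i,S_i)\le\eps$. Let $w_n=w_n^i$. Outside $S_i$, this function agrees locally either with $u_n$, at points of $A$, or with $v_n$, at points outside $K$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gamma}}

\emph{Step 1: Existence of the $\Gamma$-limit.}
Let $\E'(\cdot,A)$ and $\E''(\cdot,A)$ be the lower and upper $\Gamma$-limits. They are increasing in $A$. By \eqref{eq:growth} and the semicontinuity of $\I$,
\begin{equation}\label{eq:bounds}
\alpha\I(u,A)\le\E'(u,A)\le\E''(u,A)\le\beta(\I(u,A)+|A|).
\end{equation}
Let $K\subset A'\subset\subset A$ with $K$ compact. Apply Proposition \ref{prop:fund} in $A'$ to an optimal sequence for $\E''(u,A')$ and to $v_n=u$. Then $w_n\to u$ in measure on $A$, so
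\[
\E''(u,A)\le\E''(u,A')+\beta\big(\I(u,A\setminus K)+|A\setminus K|\big).
\]
The same holds for $\E'$, by arguing along a subsequence that realizes the lower limit. The last term is small when $K$ is large. Thus $\E'$ and $\E''$ are inner regular.

Let $\mathcal R$ be the countable family of finite unions of rational open cubes compactly contained in $\Omega$. Convergence in measure on a set is induced by a separable pseudometric. By \cite[Theorem 8.5]{DMbook} and a diagonal argument, $\E'=\E''$ on $\mathcal R$ along a subsequence. By inner regularity, $\E:=\E'=\E''$ on all of $\A(\Omega)$. As a $\Gamma$-limit, $\E(\cdot,A)$ is lower semicontinuous and depends only on $u|_A$.

\emph{Step 2: $\E(u,\cdot)$ is a measure.}
Superadditivity on disjoint sets is immediate. For subadditivity let $U\subset\subset A\cup B$. Choose $R\in\mathcal R$ with $\overline U\setminus A\subset R\subset\subset B$, and put $K=\overline U\setminus R\subset A$. Take recovery sequences $u_n$ in $A$ and $v_n$ in $B$, and redefine $v_n=u$ outside $R$. Then Proposition \ref{prop:fund} applies. Since $U\setminus K\subset R$, it gives $\E(u,U)\le\E(u,A)+\E(u,B)$. By inner regularity, $\E(u,\cdot)$ is subadditive.

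By the De Giorgi--Letta criterion \cite[Theorem 14.23]{DMbook}, $\E(u,\cdot)$ extends to a Borel measure. By \eqref{eq:bounds}, it has a density $\Theta$ with respect to $\mu=\mathcal L^d+\Hd\mres J_u$. It remains to compute $\Theta$.

For $\mu$-a.e.\ $x$ we use the following notation.
\begin{itemize}
\item If $x\notin J_u$, let $k=d$, $Q(\rho)=Q_\rho(x)$, and $\bar u=\ell_{x,u(x),\nabla u(x)}$.
\item If $x\in J_u$, let $k=d-1$, $Q(\rho)=Q^{\nu_u(x)}_\rho(x)$, and $\bar u=u_{x,u^+(x),u^-(x),\nu_u(x)}$.
\end{itemize}
By the blow-up properties and the Lebesgue point theorem for $\mu$, we may assume that $\rho^{-k}\mu(Q(\rho))\to1$ and $\rho^{-k}\E(u,Q(\rho))\to\Theta(x)$. We must show that $\Theta(x)$ equals
\[
\Phi(x):=\limsup_{\rho\to0}\rho^{-k}\,\m_\E(\bar u,Q(\rho)).
\]

\emph{Step 3: $\Theta(x)\le\limsup_{\rho\to0}\rho^{-k}\m_\E(u,Q(\rho))$ for $\mu$-a.e.\ $x$.}
Suppose not. Then there are $t>0$, $A\in\A(\Omega)$, and $X\subset A$ with outer measure $\mu^*(X)>0$, such that at each point of $X$ and for all small $\rho$,
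\[
\m_\E(u,Q(\rho))<\E(u,Q(\rho))-t\mu(Q(\rho)).
\]
We use Morse's covering theorem \cite{Mo}: if every point of $X$ is the center of arbitrarily small closed cubes of a given family, of any orientation, then a disjoint subfamily covers $\mu$-almost all of $X$. We apply it to the above cubes with $\mu$-null boundary. For each $j$, we obtain finitely many such cubes $Q^i\subset\subset A$ with disjoint closures, diameters at most $1/j$, and $\sum_i\mu(Q^i)\ge\mu^*(X)/2$. Replacing $u$ by a better competitor in each $Q^i$ gives a function $v_j$ with
\begin{equation}\label{eq:gain}
\E(v_j,A)\le\E(u,A)-t\mu^*(X)/2 .
\end{equation}
By \eqref{eq:bounds}, $\I(z,A)$ is bounded independently of $j$, where $z=v_j-u$.

The function $z$ vanishes outside the cubes and near their boundaries. Consider the intersection of $Q^i$ with a line parallel to a coordinate vector $\xi$. For almost every line, either this segment meets $J_z$, or $|z\cdot\xi|$ is bounded on it by the integral of $|e(z)|$ over it. By \eqref{eq:area},
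\[
\int_A\min\{|z\cdot\xi|,1\}\dd x\le\frac1j\Big(\Hd(J_z\cap A)+\int_A|e(z)|\dd x\Big)\to0 .
\]
So $v_j\to u$ in measure, and \eqref{eq:gain} contradicts the lower semicontinuity of $\E(\cdot,A)$.

\emph{Step 4: Exchanging the boundary values.}
Define
\[
z_\rho(y)=\rho^{-1+(d-k)/p}(u-\bar u)(x+\rho y).
\]
For $\mu$-a.e.\ $x$, we have $z_\rho\to0$ in measure on the unit cube. This is the definition of $\nabla u(x)$ if $k=d$, and it is Lemma \ref{lem:fine} if $k=d-1$. Moreover,
\[
\int|e(z_\rho)|^p\dd y=\rho^{-k}\int_{Q(\rho)}|e(u-\bar u)|^p\dd x
\]
is bounded. Fix $\delta\in(0,1)$ and consider the shell $S_\rho=Q(\rho)\setminus\overline{Q((1-\delta)\rho)}$. By the blow-up properties, and at Lebesgue points of $|e(u)|^p$ if $k=d$,
\[
\I(u,S_\rho)+\I(\bar u,S_\rho)+|S_\rho|\le(C\delta+o(1))\rho^k ,
\]
where $C$ depends on $x$ but not on $\delta$.

Let $\varphi_\rho\in C_c^\infty(Q(\rho))$ be the rescalings of a fixed cut-off function, with $\varphi_\rho=1$ near $\overline{Q((1-\delta)\rho)}$, and let $T_\rho=\overline{\{0<\varphi_\rho<1\}}$. Apply Proposition \ref{prop:key} to $z_\rho$ in the unit shell and scale back. This gives $\omega_\rho\subset\subset S_\rho$ with
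\[
\Hd(\partial^*\omega_\rho)\le(C\delta+o(1))\rho^k,\qquad\rho^{-p}\|u-\bar u\|^p_{L^p(T_\rho\setminus\omega_\rho)}=o(\rho^k).
\]
Formula \eqref{eq:join} now gives a function $w$ equal to $u$ near the inner cube and to $\bar u$ near $\partial Q(\rho)$. Exchanging $u$ and $\bar u$ gives a second function $w'$. By \eqref{eq:joinest} and \eqref{eq:bounds}, both have energy at most $(C\delta+o(1))\rho^k$ in $S_\rho$.

We test $\m_\E(\bar u,Q(\rho))$ with $w$. We also use $w'$ to extend any competitor for $\m_\E(\bar u,Q((1-\delta)\rho))$, noting that $\E(\bar u,\cdot)$ does not charge the boundary of the inner cube. We obtain
\begin{align*}
\m_\E(\bar u,Q(\rho))&\le\E(u,Q(\rho))+(C\delta+o(1))\rho^k,\\
\m_\E(u,Q(\rho))&\le\m_\E(\bar u,Q((1-\delta)\rho))+(C\delta+o(1))\rho^k .
\end{align*}
Divide by $\rho^k$, and let $\rho\to0$ and then $\delta\to0$. The first line gives $\Phi(x)\le\Theta(x)$. The second line and Step 3 give $\Theta(x)\le\Phi(x)$. This proves Theorem \ref{th:gamma}. \qed

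\section{Two approximation results}\label{sec:approx}

This section is needed only for Theorem \ref{th:ident}.

\subsection{Approximation by Sobolev functions}

\begin{lemma}[Removing a small jump set]\label{lem:lip}
Given $M>0$ and $\delta\in(0,1)$, there is $\eta'>0$ with the following property. Let $z\in GSBD^p(\R^d)$ vanish outside $Q_1$, with $\|e(z)\|_{L^p}^p\le M$ and $\Hd(J_z)\le\eta'$. Then some $w\in W^{1,p}(\R^d;\R^d)$ vanishes outside $Q_{1+\delta}$ and satisfies
\[
\int_{\{w\ne z\}}(1+|e(w)|^p)\dd x\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|e(z)|$. Outside $Q_{1+\delta}$ it is bounded by some $\lambda_0=\lambda_0(M,\delta)\ge1$. By the maximal theorem,
\[
\sum_{j\ge0}(2^j\lambda_0)^p\,|\{\mathcal M>2^j\lambda_0\}|\le CM .
\]
So for every $N$ there is $\lambda\in[\lambda_0,2^N\lambda_0]$ with $\lambda^p|\{\mathcal M>\lambda\}|\le CM/N$.

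Let $G$ be the set of points $x$ such that $\mathcal M(x)\le\lambda$ and all balls centered at $x$ are good. For small $\eta'$, every ball of radius at least $\delta/2$ is good. Hence $G\supset\R^d\setminus Q_{1+\delta}$, and \eqref{eq:vitali} gives
\begin{equation}\label{eq:Gc}
\lambda^p|\R^d\setminus G|\le CM/N+C(2^N\lambda_0)^p\eta' .
\end{equation}
For $y\in G$ we have $\tau(y,r)\le C\lambda r$. Applying \eqref{eq:compare} a bounded number of times, we find
\begin{equation}\label{eq:whit}
|a_{y,r}-a_{y',r'}|\le C\lambda r\quad\text{on }B_{10r}(y)
\end{equation}
whenever $y,y'\in G$, $|y-y'|\le10r$, and $r/2\le r'\le2r$.

For $\eps>0$ put $\varrho=\dist(\cdot,G)+\eps$. Take a smooth Whitney partition of unity $(\varphi_i)_i$ of $\R^d$: the supports have bounded overlap, $\varphi_i$ is supported in $B_{r_i/4}(x_i)$ with $r_i=\varrho(x_i)$, and $|\nabla\varphi_i|\le C/r_i$. Choose $y_i\in G\cap B_{r_i}(x_i)$ and set
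\[
w_\eps=\sum\nolimits_i\varphi_i\,a_{y_i,r_i}.
\]
Since $\sum_i\nabla\varphi_i=0$, \eqref{eq:whit} gives $|e(w_\eps)|\le C\lambda$. On $G$ we have $\varrho=\eps$, so \eqref{eq:whit} and \eqref{eq:point} give $|w_\eps-z|\le C\lambda\eps$ a.e.\ on $G$.

By the classical Korn inequality, $(w_\eps)_{\eps<1}$ is bounded in $W^{1,p}(Q_3)$. A weak limit $w$, extended by zero, satisfies $w=z$ a.e.\ on $G$ and $|e(w)|\le C\lambda$. We conclude from \eqref{eq:Gc}, choosing first $N$ and then $\eta'$.
\end{proof}

\subsection{Approximation of jump sets by boundaries}

Let $d\ge2$. The \emph{content} $\cont(X)$ is the infimum of $\sum_ir_i^{d-1}$ over all countable coverings of $X$ by balls with radii $r_i$.

\begin{lemma}[A summable family of rigid motions]\label{lem:family}
Given $M,\theta>0$, there is $C_1$ with the following property. Let $Q$ be a unit cube and $t>0$, and let $u\in GSBD^p(\R^d)$ satisfy $\Hd(J_u)\le M$ and $\|e(u)\|_{L^p}\le t$. Then there are a set $\omega$, closed balls $B_j$ with radii $r_j$, and rigid motions $a_j$ such that
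\[
\cont(\omega)\le\theta,\qquad\sum\nolimits_jr_j^{d-1}\le C_1,
\]
and for a.e.\ $x\in Q\setminus\omega$ there is $j$ with $x\in B_j$ and $|u(x)-a_j(x)|\le C_1t$.
\end{lemma}

\begin{proof}
Constants may depend on $d,p,M,\theta$. Let $\sigma=\Hd\mres J_u+t^{-p}|e(u)|^p\mathcal L^d$ and $L=5^{d-1}(M+1)/\theta$. Let $\omega$ be the set of $x\in Q$ with $\sigma(B_r(x))>Lr^{d-1}$ for some $r$. Such radii are bounded, so $\cont(\omega)\le\theta$ by \eqref{eq:vitali}. For $x\in Q\setminus\omega$ and all $r>0$,
\begin{equation}\label{eq:dens}
\Hd(J_u\cap B_r(x))\le Lr^{d-1},\qquad r^{1-d}\int_{B_r(x)}|e(u)|\le Ctr^\gamma .
\end{equation}

Let $\eta_1$ be the constant of Lemma \ref{lem:CCF} for the unit cube and $\kappa=1/100$. A dyadic cube $q$ of side $s$ is \emph{good} if $\Hd(J_u\cap q)\le\eta_1s^{d-1}$. We then denote its rigid motion by $a_q$. Let $\len(y,\xi)\in(0,\infty]$ be the length of the component of $(y+\R\xi)\setminus J_u$ that contains $y$. For a large $\Lambda\ge3\sqrt d$, fixed in Step 2, call $q$ \emph{short} if $\len(y,\xi)\le2\Lambda s$ for at least half of all $(y,\xi)\in q\times\Sd$. On $\Sd$ we use the uniform probability measure.

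\emph{Step 1: There are few short cubes.}
The integral of $1/\len$ along a line counts the bounded components of that line minus $J_u$. So \eqref{eq:area} gives $\int_{\R^d}\len(y,\xi)^{-1}\dd y\le M$ for every $\xi$. Summing over all dyadic values of $s$, we get
\begin{equation}\label{eq:short}
\begin{aligned}
\sum_{q\text{ short}}s(q)^{d-1}&\le\sum_s\frac2s\int_{\Sd}|\{y\colon\len(y,\xi)\le2\Lambda s\}|\dd\xi\\
&\le\int_{\Sd}\int_{\R^d}\frac{8\Lambda}{\len(y,\xi)}\dd y\dd\xi\le8\Lambda M .
\end{aligned}
\end{equation}

\emph{Step 2: Passing to a larger cube.}
Let $x\in Q\setminus\omega$. Let $q$ be good and not short, with side $s$ and with center $z$ satisfying $|z-x|\le2\Lambda s$. We claim that there is a good cube $q'\subset B_{4\Lambda s}(x)$ of side $2s$ such that
\begin{equation}\label{eq:parent}
|a_q(x)-a_{q'}(x)|\le Cts^\gamma .
\end{equation}

If $\len(y,\xi)>2\Lambda s$, then one of the two segments $[y,y\pm\Lambda s\xi]$ avoids $J_u$. Hence the free pairs $(y,y')$ with $y\in q$ and $|y'-y|<\Lambda s$ have measure at least $\frac14|q|V$, where $V=|B_{\Lambda s}|$.

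The points $y'$ lie in dyadic cubes of side $2s$ contained in $B_{(\Lambda+3\sqrt d)s}(z)\subset B_{4\Lambda s}(x)$. For large $\Lambda$, these cubes have total volume at most $2V$. By \eqref{eq:dens}, those that are not good have total volume at most $2s\,\eta_1^{-1}L(4\Lambda s)^{d-1}$. This is at most $V/8$ for large $\Lambda$, and we now fix such a $\Lambda$. It follows that for one of the good cubes $q'$, at least $1/16$ of the pairs in $q\times q'$ are free.

Discard the pairs for which $y$ or $y'$ lies in the exceptional set of Lemma \ref{lem:CCF}. Discard also those with $\int_{[y,y']}|e(u)|>Cts^\gamma$. By \eqref{eq:aver} and \eqref{eq:dens}, the latter form a fraction at most $1/100$ if $C$ is large. At least $1/32$ of $q\times q'$ remains. Put $b=a_q-a_{q'}$. Since $a_{q'}$ is rigid, \eqref{eq:pair} and \eqref{eq:dens} show that almost all remaining pairs satisfy
\[
|b(y)\cdot(y-y')|=|(a_q(y)-a_{q'}(y'))\cdot(y-y')|\le Cts^{1+\gamma}.
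\]
For at least $1/64$ of all $y\in q$, this holds for at least $1/64$ of all $y'\in q'$. For such $y$, we apply \eqref{eq:affine} in the variable $y'$ and get $|b(y)|\le Cts^\gamma$. Applying \eqref{eq:affine} to $b$ in $B_{4\Lambda s}(x)$ then gives \eqref{eq:parent}.

\emph{Step 3: Conclusion.}
For a.e.\ $x\in Q\setminus\omega$, all small dyadic cubes $q\ni x$ are good. By approximate continuity, \eqref{eq:dens}, and \eqref{eq:affine}, we have $a_q(x)\to u(x)$ as they shrink. Start from one with side less than $1$ and $|u(x)-a_q(x)|\le t$. Iterate Step 2 until the cube is short or has side $1$. The errors \eqref{eq:parent} form a geometric series, so the last cube satisfies $|u(x)-a_q(x)|\le Ct$ and $|z-x|\le2\Lambda s$.

We take as $(B_j,a_j)$ the pairs $(\overline{B_{2\Lambda s}(z)},a_q)$, for all cubes $q$ that occur as last cubes. There are boundedly many of side $1$, and the others are controlled by \eqref{eq:short}.
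\end{proof}

\begin{proposition}[Separation]\label{prop:sep}
Given $M,\theta>0$, there is $\eps>0$ with the following property. Let $Q=Q_1^\nu$, $H=\{y\colon y\cdot\nu>0\}$, and $|\zeta|=1$. Let $u\in GSBD^p(Q)$ satisfy
\[
u=\zeta\chi_H\text{ near }\partial Q,\qquad\Hd(J_u)\le M,\qquad\|e(u)\|_{L^p(Q)}\le\eps .
\]
Then there is a set $S\subset Q$ of finite perimeter with $\chi_S=\chi_H$ a.e.\ near $\partial Q$ and $\Hd\big((\partial^*S\cap Q)\setminus J_u\big)\le\theta$.
\end{proposition}

\begin{proof}
It suffices to obtain the bound $C\theta$, and in this proof $C$ depends only on $d$. Extend $u$ by zero, and apply Lemma \ref{lem:family} with $M+2d$ and $t=\eps$. We will enlarge $\omega$ four times, each time by a set of content at most $C\theta$. An index $j$ is deleted whenever $B_j$ is put into $\omega$. The constants $C_1,\Gamma,C_2,N,\delta$ depend only on $d,p,M,\theta$, and $\eps$ is chosen last.

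\emph{Step 1: Nested cubes of bounded depth.}
Put a tail of the sequence $(B_j)_j$ into $\omega$, so that finitely many balls remain. Let $\Gamma=2dC_1/\theta$, and let $s_j\in[\Gamma r_j,2\Gamma r_j)$ be a power of two. Translate the system of dyadic cubes by a vector chosen uniformly in $[0,\max_js_j)^d$. The probability that $B_j$ is not contained in an open cube of side $s_j$ of this system is at most $2d/\Gamma$. So for some translation these balls have $\sum r_j^{d-1}\le\theta$, and we put them into $\omega$.

Each remaining $B_j$ lies in an open cube $D_j$ of side $s_j$. Any two of these cubes are nested or disjoint, and $\sum_js_j^{d-1}\le C_2:=(2\Gamma)^{d-1}C_1$. Order the indices so that $s_j$ is nonincreasing. Call $i$ an \emph{ancestor} of $j$ if $i<j$ and $D_j\subset D_i$. The \emph{depth} of $j$ is its number of ancestors.

Fix an integer $N\ge C_2/\theta$. For some $n_0<N$, the cubes of depth $n_0$ have $\sum s_j^{d-1}\le\theta$. They contain all deeper cubes, and we put them into $\omega$. All remaining indices have depth less than $N$.

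\emph{Step 2: Coloring.}
Add two \emph{root} indices, which are ancestors of all others and have $B=D=\R^d$. One has the rigid motion $0$ and color $0$. The other has the rigid motion $\zeta$ and color $1$. Going through the other indices in order, give $j$ the color of an ancestor $i$ that minimizes $\|a_j-a_i\|_{L^\infty(D_j)}$.

For $\delta\in(0,\frac12]$ and each ancestor $i$ of $j$, write $b=a_j-a_i$ and let
\[
Z_{ij}=\{x\in D_j\colon|b(x)|<\delta\|b\|_{L^\infty(D_j)}\}.
\]
We show that $\cont(Z_{ij})\le C\delta s_j^{d-1}$. Suppose that $x_1\in Z_{ij}$. Then $0<\|b\|_{L^\infty(D_j)}\le Cs_j|\nabla b|$, so every $x\in Z_{ij}$ satisfies $|\nabla b\,(x-x_1)|\le C\delta s_j|\nabla b|$. Since $\nabla b$ is skew-symmetric, its largest singular value has multiplicity at least two. Thus $Z_{ij}$ lies within distance $C\delta s_j$ of an affine subspace of codimension two. It is therefore covered by $C\delta^{2-d}$ balls of radius $\delta s_j$, which gives the bound. We choose $\delta\le\theta/((N+2)C_2)$ and put all $Z_{ij}$ into $\omega$.

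We claim that
\begin{equation}\label{eq:gap}
|a_i(x)-a_j(x)|\ge(\delta/2)^N\quad\text{if }x\in(D_i\cap D_j)\setminus\omega\text{ and }i,j\text{ have different colors.}
\end{equation}
Besides the roots, at most $N$ indices have cubes containing $x$. Insert them in order. Let $\Delta$ be the least value of $|a_i(x)-a_{i'}(x)|$ over differently colored indices present so far, so that initially $\Delta=1$. When $j$ is inserted, the indices present are exactly its ancestors. Let $i'$ be the one that gave $j$ its color, and let $i$ have the other color. By the minimality of $i'$, and since $x\notin Z_{ij}$,
\[
\Delta\le|a_i(x)-a_{i'}(x)|\le2\|a_j-a_i\|_{L^\infty(D_j)}\le\tfrac2\delta|a_j(x)-a_i(x)| .
\]
So each insertion leaves at least the fraction $\delta/2$ of $\Delta$. This proves \eqref{eq:gap}.

\emph{Step 3: Definition of $S$.}
Choose $\eps$ with $2C_1\eps<(\delta/2)^N$. Enlarge $\omega$ to a union of open balls with $\sum r^{d-1}\le C\theta$. For $c\in\{0,1\}$ let
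\[
X_c=\{x\in Q\setminus\omega\colon x\in B_j\text{ and }|u(x)-a_j(x)|\le C_1\eps\text{ for some }j\text{ of color }c\}.
\]
These two sets cover almost all of $Q\setminus\omega$, and they are disjoint by \eqref{eq:gap}. Set $S=X_1\cup(\omega\cap H\cap Q)$. Because of the roots, $\chi_S=\chi_H$ a.e.\ near $\partial Q$.

Let $x\in Q\setminus\partial^*\omega$ be a point where $u$ has an approximate limit $\tilde u$. If $\omega$ has density $1$ at $x$, then $X_1$ has density $0$ there. Otherwise $\omega$ has density $0$ at $x$, and $x\notin\omega$ because $\omega$ is open. Suppose that $X_c$ has positive upper density at $x$. The balls $B_j$ are closed and finite in number, so some $j$ of color $c$ satisfies $x\in B_j\subset D_j$ and $|\tilde u-a_j(x)|\le C_1\eps$. By \eqref{eq:gap}, this cannot happen for both colors. Hence $X_1$ has density $0$ or $1$ at $x$.

By Lemma \ref{lem:fine}, it follows that up to an $\Hd$-null set
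\[
\partial^*S\cap Q\subset J_u\cup\partial^*\omega\cup\partial^*(\omega\cap H).
\]
The last two sets have measure at most $C\theta$. In particular $\Hd(\partial^*S)<\infty$, so $S$ has finite perimeter by Federer's criterion \cite[4.5.11]{Fe}.
\end{proof}

\section{Identification of the $\Gamma$-limit}\label{sec:ident}

We now prove Theorem \ref{th:ident}. First, for every cube $Q\subset\subset\Omega$ and every datum $\bar u$,
\begin{equation}\label{eq:cell}
\limsup_{n\to\infty}\m_n(\bar u,Q)\le\m_\E(\bar u,Q).
\end{equation}
Indeed, let $v$ be a competitor. Proposition \ref{prop:fund} joins a recovery sequence for $\E(v,Q)$ to the constant sequence $v$. This restores the boundary values at an extra cost of at most $\beta(\I(v,Q\setminus K)+|Q\setminus K|)+\eps$, which is arbitrarily small.

Below we fix $x\in\Omega$ and $\delta\in(0,1)$. Constants are independent of $n$, $\rho$, and $\delta$.

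\subsection{Bulk part: Proof of (i)}

Let $\ell=\ell_{x,u_0,\xi}$. Adding a rigid motion does not change $\E_n$. So $f^\pm$ depend on $\xi$ only through $\sym\xi$, and we may use $\ell$ in their definition.

\emph{Step 1: $f_\infty\le f^-$.}
Take almost minimizers $v_n$ for $\m_n^{1,p}(\ell,Q_\rho(x))$, extended by $\ell$. By the classical Korn inequality, $v_n-\ell$ is bounded in $W_0^{1,p}(Q_\rho(x))$. Along a subsequence that realizes the lower limit of the energies, $v_n$ converges in measure to a Sobolev function equal to $\ell$ outside $Q_\rho(x)$. The $\Gamma$-liminf inequality gives
\[
\m_\E(\ell,Q_{(1+\delta)\rho}(x))\le\liminf_n\m_n^{1,p}(\ell,Q_\rho(x))+C\delta\rho^d .
\]
Divide by $\rho^d$, and let $\rho\to0$ and then $\delta\to0$.

\emph{Step 2: $f^+\le f_\infty$.}
Let $v$ be a competitor for $\m_n(\ell,Q_\rho(x))$ whose energy does not exceed that of $\ell$. Define $z(y)=\rho^{-1}(v-\ell)(x+\rho y)$ in $Q_1$, and $z=0$ elsewhere. Then $\|e(z)\|_{L^p}^p\le C$ and $\Hd(J_z)\le C\rho$. So Lemma \ref{lem:lip} applies for all small $\rho$, uniformly in $n$. Testing with $\ell+\rho\,w((\cdot-x)/\rho)$, we obtain
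\[
\m_n^{1,p}(\ell,Q_{(1+2\delta)\rho}(x))\le\m_n(\ell,Q_\rho(x))+C\delta\rho^d .
\]
Let $n\to\infty$ and use \eqref{eq:cell}. Then divide by $\rho^d$, and let $\rho\to0$ and $\delta\to0$. Since $f^-\le f^+$, this proves (i).

\subsection{Surface part: Proof of (ii) and (iii)}

Let $a\ne b$, $\bar u=u_{x,a,b,\nu}$, and $Q=Q_\rho^\nu(x)$. Define
\[
\mathbf s_n(\rho)=\inf_S\int_{\partial^*S\cap Q}g_n(y,\nu_S)\dd\Hd ,
\]
where $S$ ranges over the sets of finite perimeter that agree with $\{(y-x)\cdot\nu>0\}$ near $\partial Q$. For all small $\rho$, uniformly in $n$, we claim that
\begin{equation}\label{eq:sand}
\mathbf s_n(\rho)-\beta\delta\rho^{d-1}\le\m_n(\bar u,Q)\le\m_n^{PR}(\bar u,Q)\le\mathbf s_n(\rho)+\beta\rho^d .
\end{equation}
The last inequality follows by testing with $b+(a-b)\chi_S$. For the first, let $v$ be a competitor whose energy does not exceed that of $\bar u$, and put $z(y)=(v(x+\rho y)-b)/|a-b|$. Then $\Hd(J_z)\le C$ and $\|e(z)\|_{L^p}^p\le C\rho^{p-1}$. For small $\rho$, Proposition \ref{prop:sep} gives an admissible set $S$ with $\Hd((\partial^*S\cap Q)\setminus J_v)\le\delta\rho^{d-1}$. Since $\nu_S=\pm\nu_v$ at $\Hd$-a.e.\ point of $\partial^*S\cap J_v$, the claim follows.

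By \eqref{eq:sand} with $(a,b)=(e_1,0)$, we may replace $\m_n^{PR}$ by $\mathbf s_n(\rho)$ in the definition of $g^\pm(x,\nu)$. For general $a\ne b$, \eqref{eq:sand} and \eqref{eq:cell} then give $g^+(x,\nu)\le g_\infty(x,a,b,\nu)$.

Conversely, take almost optimal sets $S_n$ for $\mathbf s_n(\rho)$, extended by the half-space. They have locally bounded perimeter. So along a subsequence that realizes the lower limit, $b+(a-b)\chi_{S_n}$ converges locally in measure to a two-valued $BV_{\rm loc}$ function equal to $\bar u$ outside $Q$. The $\Gamma$-liminf inequality gives
\[
\m_\E(\bar u,Q^\nu_{(1+\delta)\rho}(x))\le\liminf_n\mathbf s_n(\rho)+C\delta\rho^{d-1}+C\rho^d .
\]
Hence $g_\infty(x,a,b,\nu)\le g^-(x,\nu)$, which proves (ii).

Finally, let $g_n=h$ be continuous. Then $h(x+\rho y,\cdot)/h(x,\cdot)\to1$ uniformly for $y\in Q_1^\nu$. By rescaling,
\[
\lim_{\rho\to0}\rho^{1-d}\mathbf s_n(\rho)=\inf_S\int_{\partial^*S\cap Q_1^\nu}h(x,\nu_S(y))\dd\Hd(y),
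\]
where $S$ agrees with $\{y\cdot\nu>0\}$ near $\partial Q_1^\nu$. This infimum is at least $\bar h(x,\nu)$, because $e_1\chi_S\in PR$. It is at most $\bar h(x,\nu)$, because Proposition \ref{prop:sep} applies, with every $\theta>0$, to each competitor in $PR$. This proves (iii). \qed

\end{document}
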